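# The general cyclic multiple plane is Hodge–Witt

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $X$ be a general cyclic cover of $\mathbb P^n$, of degree $m$ prime to the characteristic $p$. For $n=2$ we prove that $X$ is Hodge–Witt and compute the height of its formal Brauer group, for all $p$, all $m$ and all degrees of the branch curve. When $p^2\equiv1\pmod m$ we compute the height of the Artin–Mazur formal group in every dimension. We find the $p$-rank in all cases. These results follow from the generic sharpness of $p$-adic estimates for multiplicative character sums in several variables.

Koblitz showed that a general hypersurface in characteristic $p$ has invertible Hasse–Witt matrix [Ko], and Illusie showed that it is ordinary [Ill2]. Both statements fail for cyclic covers of projective space, because Frobenius permutes eigenspaces whose Hodge numbers differ. The problem is to decide whether this is the only obstruction. For covers of the line, the $p$-rank was studied by Bouw [Bou]. The Newton polygon was found by Lin, Mantovan and Singhal for at most five branch points and large $p$ [LMS], and recently by Blache in general [Bla]. In several variables there are lower bounds for the Newton polygon, due to Adolphson, Sperber and Dollarhide (see [AS]). I know of no general result on their sharpness when $p\not\equiv1\pmod m$.

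For a surface which cannot be ordinary, the basic question is whether it is still Hodge–Witt, that is, whether its de Rham–Witt cohomology is finitely generated. The Fermat surface does not settle this, since it is supersingular whenever $-1$ is a power of $p$ modulo its degree [SK]. We answer the question for all cyclic covers of the plane of degree prime to $p$ with general branch curve. The method is to degenerate the branch curve to a union of lines and then smooth the nodes. Each Frobenius step contributes exponents less than $p$ in the smoothing parameters, while earlier steps contribute $p$-th powers. This prevents cancellation.

Section 1 states the results, and Section 2 reduces the geometric statement to one about character sums. The latter is proved in Sections 3 through 7.

## 1. Main Results

Fix $n\ge1$, a prime $p$, an integer $m\ge2$ prime to $p$, and a positive multiple $d$ of $m$. A nonsingular form $f$ of degree $d$ in $n+1$ variables defines a smooth cyclic cover
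$$X:\ w^m=f$$
of $\mathbb P^n$. The *$p$-rank* of $X$ is the multiplicity of the slope $0$ in $H^n_{\rm cris}(X)$. Write $\langle\cdot\rangle$ for the fractional part. For $1\le i\le m-1$ set
$$b_i:=\min_{j\ge0}d\langle p^ji/m\rangle,\qquad c_i:=\max_{j\ge0}d\langle p^ji/m\rangle .$$

**Theorem 1.1.** *Let $f$ be a general form over an algebraically closed field of characteristic $p$.*

*(a) The $p$-rank of $X$ is $\sum_i\binom{b_i-1}{n}$.*

*(b) Suppose that $n\le2$ or that $p^2\equiv1\pmod m$. Then $H^n(X,W\mathcal O_X)$ is free of rank $\sum_i\binom{c_i-1}{n}$ over the Witt ring. In particular, if $n=2$ then $X$ is Hodge–Witt.*

The rank in (b) is the height of the Artin–Mazur formal group [AM].

We now pass to character sums. Let $\alpha=i/m$ with $1\le i\le m-1$, and define
$$\alpha_j:=\langle p^j\alpha\rangle,\qquad a_j:=d\alpha_j,\qquad e_j:=p\alpha_j-\alpha_{j+1},\qquad h_j:=\binom{a_j-1}{n}.$$
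Let $s$ be the least period of $(\alpha_j)$, so that $a_0,\dots,a_{s-1}$ are distinct. We have $0\le e_j\le p-1$ and $pa_j=e_jd+a_{j+1}$. Hence
$$e_j\ge1\ \text{ if } a_{j+1}<a_j,\qquad e_j\le p-2\ \text{ if } a_{j+1}>a_j. \tag{1.1}$$

Let $q=p^r$ with $s\mid r$, let $\omega$ be the Teichmüller character of $\mathbb F_q$, and set $\chi:=\omega^{(q-1)\alpha}$, with $\chi(0)=0$. For any form $f$ of degree $d$ over $\mathbb F_q$ put
$$S_\nu:=\sum_{x\in\mathbb P^n(\mathbb F_{q^\nu})}\chi(\operatorname{Norm}f(x)),\qquad L_\alpha(T):=\exp\sum_{\nu\ge1}S_\nu\frac{T^\nu}{\nu}.$$
The *small slopes* $\lambda_1\le\lambda_2\le\cdots$ are the $q$-adic valuations less than $1$ of the reciprocal zeros of $L_\alpha^{(-1)^{n+1}}$. Whenever there are at least $N$ of them, they satisfy
$$\lambda_1+\cdots+\lambda_N\ge B(N):=\frac1s\sum_{j=0}^{s-1}\max(N-h_j,0). \tag{1.2}$$
This is an estimate of the kind surveyed in [AS]; a proof is included in Section 3.

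The function $B$ has its vertices at the $h_j$. We say that $f$ *attains the index $j$* if there are at least $h_j$ small slopes and (1.2) is an equality for $N=h_j$. Replacing $\alpha$ by $\alpha_j$ conjugates $L_\alpha$ over $\mathbb Q_p$ and preserves its slopes. So it is enough to consider the index $0$.

**Theorem 1.2.** *The index $0$ is attained on a dense open set of forms over $\overline{\mathbb F}_p$ in each of the following cases:*

*(a) $n=1$;*

*(b) $a_0=\min_ja_j$;*

*(c) $n=2$, and the set $\{0<j<s:\ a_j<a_0\}$ consists of consecutive integers;*

*(d) $s=2$.*

Part (a) is a case of Blache's theorem, of which we give a different proof. Part (c) always applies when $a_0=\max_ja_j$. It applies to every index when $s\le3$. By Poincaré duality, this determines the whole Newton polygon of the general surface $X$ whenever $p$ has order at most three modulo $m$.

The theorem does not cover every intermediate vertex of $B$, and we do not prove that all of them are attained. They play no role in Theorem 1.1.

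**Example.** Let $n=2$, $m=d=5$ and $p\equiv2\pmod5$. The cycle $(a_j)$ is $(1,2,4,3)$, and (c) applies at every index. The small slopes of each $L_\alpha$ are $\frac12,\frac34,\frac34$. Thus the general quintic surface $w^5=f$ has slopes $\frac12,\frac34,1,\frac54,\frac32$, with multiplicities $4,8,29,8,4$. Its formal Brauer group has height $12$.

The proof of Theorem 1.2 is arranged as follows. Section 3 reduces it to showing that a sequence of subspaces stays in general position. Section 4 does this for $n=1$. Section 5 treats products of linear forms and their perturbations, and proves (b). Parts (c) and (d) are proved in Sections 6 and 7.

## 2. Proof of Theorem 1.1

**Proof.** The Newton polygon of $H^n_{\rm cris}(X)$ is constant on a dense open set of forms defined over $\mathbb F_p$ [Ka, 2.3]. To compute it, take a form in this set, over a finite field, which attains all the indices supplied by Theorem 1.2 for all $\alpha=i/m$.

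The direct image of $\mathcal O_X$ on $\mathbb P^n$ is $\bigoplus_{i=0}^{m-1}\mathcal O(-id/m)$. Thus $H^l(X,\mathcal O_X)=0$ for $l\ne0,n$, and
$$p_g:=\dim H^n(X,\mathcal O_X)=\sum_{i=1}^{m-1}\binom{id/m-1}{n}.$$
Modulo torsion, $H^l(X,W\mathcal O_X)$ is a lattice in the part of $H^l_{\rm cris}(X)\otimes\mathbb Q$ with slopes less than $1$ [Ill1, II.2–3]. Also
$$Z(X,T)=Z(\mathbb P^n,T)\prod_{i=1}^{m-1}L_{i/m}(T).$$
So the slopes less than $1$ in $H^n_{\rm cris}(X)$ are the small slopes of the $L_{i/m}$.

By (1.2) and Theorem 1.2(b), the slope $0$ occurs exactly $\min_jh_j$ times in $L_\alpha$. This proves (a).

Under the hypotheses of (b), the index with $a_j$ largest is attained. Set $N:=\max_jh_j$. Since $B(N+1)=B(N)+1$, there are exactly $N$ small slopes, and
$$\sum_{l=1}^N(1-\lambda_l)=N-B(N)=\frac1s\sum_{j=0}^{s-1}h_j .$$
Sum over $\alpha$. The general $X$ then has $\sum_i\binom{c_i-1}n$ slopes $\lambda<1$, and they satisfy $\sum(1-\lambda)=p_g$.

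Let $\mathcal M=H^n(X,W\mathcal O_X)$ and let $\mathcal T$ be its torsion submodule. The Verschiebung $V$ is injective on $\mathcal M/\mathcal T$, with cokernel of dimension $\sum(1-\lambda)$. On the other hand $\mathcal M/V\mathcal M=H^n(X,\mathcal O_X)$. Hence $\mathcal T=V\mathcal T$. As $\mathcal M$ is $V$-adically separated, $\mathcal T=0$. Finally, a smooth projective surface is Hodge–Witt if and only if $H^2(X,W\mathcal O_X)$ is finitely generated [Ny], [Ill1, II.3]. ∎

## 3. Notation and a criterion

We identify $\mathbb P^n$ with the space of effective divisors $\mathfrak d$ of degree $n$ on $\mathbb P^1$. A form of degree $d$ is then a symmetric polynomial in $z_1,\dots,z_n$ of degree at most $d$ in each variable.

Let $A(a)$ be the space of polynomials in one variable of degree at most $a-2$. We regard $\bigwedge^nA(a)$ as a space of polynomials by setting $u_1\wedge\dots\wedge u_n=\det(u_i(z_l))$. Let $C$ be the operator, linear over the coefficients, which sends $z^{pi+p-1}$ to $z^i$ and kills the other monomials. In several variables it acts on all variables at once.

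In characteristic $p$, the superscript $(p)$ means that coefficients are raised to the $p$-th power. For a subspace it means the span of the vectors so obtained. Note that $C$ kills derivatives and that $C(u^pv)=u^{(p)}C(v)$.

We begin with a form of Dwork's trace formula [Dw]. Let $\psi$ divide all exponents by $p$, killing the monomials for which this is impossible. Let $\mathcal U_k(D)$ be the module of polynomials which are

- alternating in the first $n-k$ variables, with exponents in $[1,D-1]$;
- symmetric in the last $k$ variables, with exponents in $[0,D]$.

A symmetric polynomial over $W(\mathbb F_q)$ is evaluated at $\mathfrak d$ by substituting the Teichmüller lifts of the points of $\mathfrak d$. At $\infty$ one takes the coefficient of the highest permitted power.

**Lemma 3.1.** *Let $D\ge1$. If $G$ is symmetric of degree at most $(q-1)D$ in each variable, then*
$$\sum_{\mathfrak d\in\mathbb P^n(\mathbb F_q)}G(\mathfrak d)=\sum_{k=0}^n(-1)^{n-k}q^k\operatorname{Tr}\big(\psi^r\circ G\mid\mathcal U_k(D)\big).$$

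**Proof.** By linearity we may take $G=g(z_1)\cdots g(z_n)$. Let $\beta$ and $\beta_\circ$ be the operator $\psi^r\circ g$ on the spans of $1,\dots,z^D$ and of $z,\dots,z^{D-1}$. The sum of $g(z)g(z^q)\cdots g(z^{q^{\nu-1}})$ over the $(q^\nu-1)$-th roots of unity is $(q^\nu-1)\operatorname{Tr}\beta^\nu$. The points $0$ and $\infty$ contribute $\operatorname{Tr}\beta^\nu-\operatorname{Tr}\beta_\circ^\nu$. So the Euler product over $\mathbb P^1$ equals $\det(1-T\beta_\circ)/\det(1-qT\beta)$. Now take the coefficient of $T^n$. ∎

Let $\hat f$ be any lift of $f$ to $W(\mathbb F_q)$. Let $\varphi$ act by Frobenius on coefficients and by $z_i\mapsto z_i^p$. Define
$$\Theta(y):=\exp\sum_{i\ge0}\frac{\varphi^i(\hat f)\,y^{p^i}}{p^i}=\sum_{i\ge0}\theta_iy^i ,$$
and put $\theta_i=0$ for $i<0$. By Dwork's lemma the $\theta_i$ are integral. Each is symmetric of degree at most $id$ in each variable. Choose $\pi$ of valuation $1/(p-1)$ with $\sum\pi^{p^i}/p^i=0$.

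Let $\mathcal B_{k,j}$ be the completed direct sum of the modules
$$\pi^ly^{\alpha_j+l}\,\mathcal U_k(a_j+ld),\qquad l\ge0.$$
We call $l$ the *level*. Let $\psi$ also send $y^{p(\alpha_j+l)}$ to $y^{\alpha_j+l}$ and kill the other powers of $y$. Then $\psi\circ\Theta(\pi y)$ maps $\mathcal B_{k,j+1}$ to $\mathcal B_{k,j}$. Its block from level $l'$ to level $l$ is
$$\pi^{e_j+(p-1)l}\ \psi\circ\theta_{e_j+pl-l'}. \tag{3.2}$$
Compose $r$ such maps, with successive Frobenius twists of the coefficients. The result is the operator $\psi^r\circ\Theta_q$ on $\mathcal B_{k,0}$, where $\Theta_q=\prod_{i<r}(\varphi^i\Theta)(\pi y^{p^i})$.

At a Teichmüller point $(y,\mathfrak d)$ over $\mathbb F_q$, the value of $\Theta_q$ is $\zeta^{\operatorname{Tr}(yf(\mathfrak d))}$. Here $\zeta$, the Artin–Hasse exponential of $\pi$, is a primitive $p$-th root of unity. Multiplying by $y^{-(q-1)\alpha}$ and summing over $y\ne0$ gives $\mathfrak g\,\chi(f(\mathfrak d))$, where $\mathfrak g$ is a Gauss sum. By Stickelberger's theorem, $\mathfrak g$ is a unit times $\pi^{e_0+\dots+e_{r-1}}$. So
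$$\Psi_k:=(-\mathfrak g)^{-1}\psi^r\circ\Theta_q$$
is an integral, completely continuous operator on $\mathcal B_{k,0}$. Lemma 3.1 and the Hasse–Davenport relation give
$$S_\nu=(1-q^\nu)\sum_{k=0}^n(-1)^{n-k}q^{k\nu}\operatorname{Tr}\Psi_k^\nu .$$
Thus $L_\alpha^{(-1)^{n+1}}$ has no reciprocal poles of valuation less than $1$, and its small slopes are those of $\det(1-T\Psi_0)$.

Expand the coefficient of $T^N$ in this determinant by the Cauchy–Binet formula. Each term involves a set of $N$ basis vectors in each $\mathcal B_{0,j}$, and by (3.2) it carries a factor $p^l$ for each chosen vector of level $l$. There are $h_j$ vectors of level $0$. So the coefficient has $q$-adic valuation at least $B(N)$, which proves (1.2).

Only levels $0$ and $1$ can contribute to equality. Division by $z_1\cdots z_n$ identifies $\mathcal U_0(D)$ with $\bigwedge^nA(D)$ and $\psi$ with $C$. We work modulo $p$ with the dual spaces
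$$H_j:=\big(\textstyle\bigwedge^nA(a_j)\big)^\vee,\qquad G_j:=\big(\bigwedge^nA(a_j+d)\big)^\vee .$$
A vector in $H_j\oplus G_j$ is written $x=(x_0,x_1)$, and $\operatorname{pr}x:=x_0$.

A *family* is a form $\hat f$ over a polynomial ring $\mathbb Z_p[t_1,t_2,\dots]$ in finitely many parameters, with $\varphi(t_i)=t_i^p$. Let $f$ be its reduction, and set
$$\Delta=\Delta(\hat f):=\frac{\varphi(\hat f)-\hat f^{\,p}}p\bmod p .$$
This polynomial plays a similar role in [BV] and [KTY]. Over a field containing $\mathbb F_p(t_1,t_2,\dots)$, and with $e=e_j$, define a linear map $M_j:H_j\oplus G_j\to H_{j+1}\oplus G_{j+1}$ by
$$\begin{aligned}(M_jx)_0(u)&=x_0C(f^eu)+x_1C(f^e\Delta u),\\ (M_jx)_1(u)&=\begin{cases}e\,x_0C(f^{e-1}u)+e\,x_1C(f^{e-1}\Delta u)&\text{if }e\ge1,\\ -x_1C(f^{p-1}u)&\text{if }e=0.\end{cases}\end{aligned} \tag{3.3}$$

From now on $N:=h_0$, and we may assume $N>0$. Start with $U_0:=H_0$. Given $U_j$, set
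$$\tilde U_{j+1}:=M_j(U_j^{(p)}),\qquad U_{j+1}:=\operatorname{pr}\tilde U_{j+1}\oplus(\tilde U_{j+1}\cap G_{j+1}).$$
We denote the two summands by $U^0_{j+1}$ and $U^1_{j+1}$. Step $j$ is *regular* if
$$\dim\tilde U_{j+1}=N\quad\text{and}\quad\dim U^0_{j+1}=\min(N,h_{j+1}).$$
Induction with (3.3) shows that
$$x_1(fu)=e_j\,x_0(u)\quad\text{for }x\in\tilde U_{j+1},\qquad\text{so that } U^1_{j+1}\text{ kills }f\textstyle\bigwedge^nA(a_{j+1}). \tag{3.4}$$

**Proposition 3.2.** *If steps $0,\dots,s-1$ are regular for some family, then the index $0$ is attained on a dense open set of forms.*

**Proof.** The function $B$ has a vertex at $N$, with slope less than $1$ to its left. So the index $0$ is attained exactly when the coefficient of $T^N$ in $\det(1-T\Psi_0)$ has valuation $B(N)$.

The sets of basis vectors of least total level correspond to a basis of
$$\mathcal E_j:=\textstyle\bigwedge^{\min(N,h_j)}H_j\otimes\bigwedge^{\max(N-h_j,0)}G_j .$$
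Since $\mathcal E_0$ is a line, the transposed matrices of minors for one period have a scalar product $\mathcal A$, which is a polynomial in the parameters. At a point over a finite field, the normalized coefficient of $T^N$ reduces to a unit times a power of the value of $\mathcal A$.

For $0\le i<p$ we have, modulo $p$,
$$\theta_i=\frac{f^i}{i!},\qquad\theta_{p+i}=\frac{f^i}{i!}(\Delta+\gamma_if^p),\qquad\text{where }\gamma_i=\frac1p+\frac{i!}{(p+i)!}\in\mathbb Z_p .$$
By (3.4) the terms containing $\gamma_i$ vanish on $U_j^{(p)}$. On that space, the transpose of the normalized matrix (3.2), truncated to levels $0$ and $1$, is therefore $M_j/e_j!$. A regular step sends the twist of $\bigwedge^NU_j$ onto the line $\bigwedge^NU_{j+1}\subset\mathcal E_{j+1}$. Hence $\mathcal A\ne0$, and some form attains the index $0$.

Attainment does not depend on the lift. So the polynomial $\mathcal A$ of the universal family is also nonzero. ∎

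## 4. A transversality lemma and a proof of the $n=1$ case

A subspace $R\subset K^\Omega$ defines a matroid on the finite set $\Omega$. The rank of $S\subset\Omega$ is the dimension of the projection of $R$ to $K^S$.

**Lemma 4.1.** *Let $K$ have characteristic $p$, and let $(\tau_I)_{I\in\Omega}$ be part of a $p$-basis of $K$. Let $R,R'\subset K^\Omega$ be subspaces defined over $K^p$ whose matroids are invariant under a group acting transitively on $\Omega$. Write $\tau$ for the diagonal matrix $(\tau_I)$. Then for $1\le k\le p-1$,*
$$\dim(\tau^kR+R')=\min(|\Omega|,\ \dim R+\dim R').$$

**Proof.** Let $\rho,\rho'$ be the rank functions. Averaging over the translates of a basis gives $\rho(S)\ge|S|\dim R/|\Omega|$, and likewise for $\rho'$.

The matroid union theorem [Ox, §11.3] says that the largest size of a disjoint union $S_1\cup S_2$, with $S_1$ independent for $\rho$ and $S_2$ independent for $\rho'$, is
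$$\min_{S\subset\Omega}\big(|\Omega\setminus S|+\rho(S)+\rho'(S)\big).$$
So there is such a union of size $\min(|\Omega|,\dim R+\dim R')$.

Choose $|S_1|$ vectors of $R$, with entries in $K^p$, whose minor on $S_1$ is nonzero. Do the same for $R'$ and $S_2$. Multiply the first group by $\tau^k$ and expand the minor on $S_1\cup S_2$ along it. We get a $K^p$-linear combination of the monomials $\prod_{I\in S}\tau_I^k$ with $|S|=|S_1|$. These are linearly independent over $K^p$, and the coefficient for $S=S_1$ is nonzero. ∎

Now take $n=1$ and the family $\hat P=\prod_{i=1}^d(z-r_i)$. For this family we write $V_j,\tilde V_j,\mu_j$ in place of $U_j,\tilde U_j,M_j$. Let $\delta_i$ denote evaluation at $r_i$. By (3.4), $V_j^1$ lies in the span of the $\delta_i$. The value of $C(u)$ at $r_i^p$ is the coefficient of $(z-r_i)^{p-1}$ in $u$. Therefore
$$\delta_i^{(p)}C(P^{p-1}u)=P'(r_i)^{p-1}u(r_i). \tag{4.1}$$
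The symmetric group $\mathfrak S_d$ permutes the $r_i$ and preserves each $V_j$.

**Proposition 4.2.** *For the family $\hat P$, every step is regular.*

**Proof.** We prove by induction that the steps are regular and that
$$V_j^1\text{ kills }P'A(a_j+1). \tag{4.2}$$
Write $a=a_j$, $a'=a_{j+1}$ and $e=e_j$. We use the identity $\Delta'=z^{p-1}P'^{\,p}-P^{p-1}P'$.

*The condition (4.2).* Let $x\in V_j^{(p)}$ and $u\in A(a'+1)$. We have
$$C(z^{p-1}P'^{\,p}P^eu)\in P'^{(p)}A(a+1),$$
and, when $e\ge1$, also $C(P^{p+e-1}P'u)\in P^{(p)}A(a)$. Both spaces are killed by $x_1$. As $C$ kills derivatives, (3.3) now gives
$$(\mu_jx)_1(P'u)=-(\mu_jx)_0(u')$$
for every $e$. This proves (4.2) for $j+1$.

*Injectivity.* Pass to the perfect closure, and suppose $\mu_j(v^{(p)})=0$ with $v\in V_j$. If $e=0$ then (4.1) gives $v_1=0$. Then $v_0=0$, because $C$ maps $A(pa)$ onto $A(a)$.

Let $e\ge1$. We represent a functional by a series in $z^{-1}$, its value on $u$ being the coefficient of $z^{-1}$ in the product with $u$. Represent $v_0$ by $\xi_0$, and $v_1$ by $\xi_1=b/P$ with $\deg b<d$. Then $v_i^{(p)}C$ is represented by $\xi_i^p$. The vanishing of the level $1$ component says that, for some polynomial $Q$,
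$$Q/P^{e-1}=\xi_0^p+\Delta\xi_1^p+O(z^{-pa}). \tag{4.3}$$
By (4.2) we have $P'\xi_1=Q_1+O(z^{-a-1})$ with $Q_1$ a polynomial. Differentiating (4.3) gives
$$(Q/P^{e-1})'-z^{p-1}Q_1^p+b^pP'/P=O(z^{-pa-1}).$$
The left side has denominator dividing $P^e$, and $ed<pa$, so it is zero. Its residue at $r_i$ is $b(r_i)^p$. Thus $b=0$ and $Q_1=0$.

Now $Q/P^{e-1}$ is a $p$-th power whose finite poles have order less than $p$. It is therefore a polynomial. By (4.3), $\xi_0=O(z^{-a})$, which means $v_0=0$.

*Maximal rank.* Set $\partial_i:=\partial/\partial r_i$ and $P_i:=\partial_iP$. Then $\partial_i\Delta=r_i^{p-1}P_i^p-P^{p-1}P_i$. If the coordinates of $x\in V_j^{(p)}$ are $p$-th powers, (3.3) gives
$$\big(\partial_i(\mu_jx)_0\big)(u)=(\mu_jx)_1(P_iu)+r_i^{p-1}x_1\big(P_i^{(p)}C(P^eu)\big).$$
If $x_1\ne0$ then $V_j^0=H_j$. So the last term, as a functional of $u$, always lies in $V^0_{j+1}$. By the Leibniz rule,
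$$\partial_iv_0-v_1(P_i\,\cdot)\in V^0_{j+1}\qquad\text{for all }v\in\tilde V_{j+1}.$$

Let $u\in A(a')$ be killed by $V^0_{j+1}$, and let $\sum\beta_i\delta_i\in V^1_{j+1}$. Since $P_i$ vanishes at exactly the roots other than $r_i$, we get $\beta_iu(r_i)=0$ for all $i$. If $V^1_{j+1}\neq0$, then by symmetry each $\beta_i$ is nonzero for some element of $V^1_{j+1}$. In that case $u$ has $d$ roots, so $u=0$. Thus either $V^1_{j+1}=0$ or $V^0_{j+1}=H_{j+1}$. ∎

This proves Theorem 1.2(a). Applying the proposition with $\alpha_j$ in place of $\alpha$, we also see that
$$\operatorname{pr}\circ\mu_j:\ A(a_j)^\vee\to A(a_{j+1})^\vee\quad\text{has maximal rank.} \tag{4.4}$$

## 5. Products of linear forms

Let $n$ be arbitrary and set $\hat F:=\hat P(z_1)\cdots\hat P(z_n)$. This is a product of $d$ linear forms on $\mathbb P^n$. Its character sums are coefficients of the $L$-function of $P$, an observation going back to Davenport and Hasse which is also used in [Bla]. Write $\bar M_j$ for the maps (3.3) of $\hat F$. The symbols $V_j$ and $\mu_j$ continue to refer to $\hat P$.

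On level $0$, the map $\operatorname{pr}\circ\bar M_j$ is the $n$-th exterior power of $\operatorname{pr}\circ\mu_j$. If $a_0$ is minimal then every $V_j^1$ is zero. Hence $U_j=\bigwedge^nV_j$ and every step is regular. This proves Theorem 1.2(b).

To treat level $1$, let $\mathfrak J_j\subset\bigwedge^nA(a_j+d)$ be the span of the polynomials
$$Pu_1\wedge\dots\wedge Pu_{n-1}\wedge u_n,\qquad u_1,\dots,u_{n-1}\in A(a_j),\quad u_n\in A(a_j+d). \tag{5.1}$$
Let $Z_j\subset G_j$ be its annihilator. For vectors $v^1,\dots,v^n$, all in $V_j$ or all in $\tilde V_j$, define
$$[v^1\wedge\dots\wedge v^n]\in H_j\oplus G_j/Z_j$$
as follows. Its first component is $v_0^1\wedge\dots\wedge v_0^n$. Its second component sends (5.1) to the determinant whose $i$-th row is
$$\big(v^i_0(u_1),\dots,v^i_0(u_{n-1}),v^i_1(u_n)\big).$$
This is well defined, because on each of $V_j$ and $\tilde V_j$ the functional $v_1(P\,\cdot)$ is a fixed multiple of $v_0$.

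Choose a basis of $V_j$, or of $\tilde V_j$, which extends a basis of $V_j^1$. In both cases one sees that the kernel of the bracket is spanned by the products with at least two factors in $V_j^1$. Moreover
$$W_j:=[\textstyle\bigwedge^nV_j]=\bigwedge^nV_j^0\oplus W_j^1,\qquad W_j^1\cong\bigwedge^{n-1}V_j^0\otimes V_j^1,\qquad[\bigwedge^n\tilde V_j]\cap(G_j/Z_j)=W_j^1. \tag{5.2}$$

**Lemma 5.1.** *Write $e=e_j$.*

*(a) $\bar M_j$ maps $Z_j^{(p)}$ into $Z_{j+1}$, and kills it if $e\ge1$.*

*(b) Let $v^1,\dots,v^{n-1}\in V_j^0$ and $v^n\in V_j$, and put $w^i:=\mu_j(v^{i(p)})$. If $x$ represents $[v^1\wedge\dots\wedge v^n]$, then $\bar M_jx^{(p)}$ represents $[w^1\wedge\dots\wedge w^n]$. If $e\ge1$, its level $1$ component is exactly $e^{1-n}w_1^1\wedge\dots\wedge w_1^n$.*

*(c) If $e\ge1$, the induced map $W_j^{(p)}\to H_{j+1}\oplus G_{j+1}$ is injective.*

**Proof.** We have
$$\Delta(\hat F)=\sum_i\Delta(\hat P)(z_i)\prod_{l\ne i}P(z_l)^p .$$
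So for $u_1,\dots,u_n\in A(pa_j)$,
$$C\big(\Delta(\hat F)\,u_1\wedge\dots\wedge u_n\big)=\sum_iP^{(p)}Cu_1\wedge\dots\wedge C(\Delta(\hat P)u_i)\wedge\dots\wedge P^{(p)}Cu_n\ \in\ \mathfrak J_j^{(p)}. \tag{5.3}$$
When $e=0$, the operator $C(F^{p-1}\,\cdot)$ sends a generator (5.1) of $\mathfrak J_{j+1}$ to
$$P^{(p)}Cu_1\wedge\dots\wedge P^{(p)}Cu_{n-1}\wedge C(P^{p-1}u_n)\ \in\ \mathfrak J_j^{(p)}. \tag{5.4}$$
These formulas give (a).

For (b) we may take $v^n$ in $V_j^0$ or in $V_j^1$. In the first case the claim is immediate from (3.3). In the second case substitute (5.3) in (3.3). The sum over $i$ is the expansion of the required determinant along the row belonging to $w^n$. For the level $1$ component when $e=0$, use (5.4) instead.

If $e\ge1$, the map $w\mapsto w_1$ is injective on $\tilde V_{j+1}$ by (3.4). So (c) follows from (b) and Proposition 4.2. ∎

Next consider a family $\hat f=\hat F+\varepsilon\hat g$, where $\varepsilon$ is a new parameter. Its maps $M_j$ are polynomial in $\varepsilon$ and equal $\bar M_j$ at $\varepsilon=0$.

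**Lemma 5.2.** *Let $x\equiv y\pmod\varepsilon$ with $y\in Z_j$, and write $e=e_j$. Then*
$$(M_jx^{(p)})_1=-\varepsilon^e\,y^{(p)}C(F^{p-1}g^e\,\cdot)+O(\varepsilon^{e+1}),\qquad(M_jx^{(p)})_0=O(\varepsilon^{e+1}).$$
*If $e\le p-2$, then*
$$(M_jx^{(p)})_0=-\frac{\varepsilon^{e+1}}{e+1}\,y^{(p)}C(F^{p-1}g^{e+1}\,\cdot)+O(\varepsilon^{e+2}).$$

**Proof.** We may work modulo $\varepsilon^p$. Then $x^{(p)}=y^{(p)}$ and
$$\Delta(\hat f)=\Delta(\hat F)-\sum_{k=1}^{p-1}\frac1p\binom pkF^{p-k}(\varepsilon g)^k .$$
The functional $y^{(p)}C$ kills $\Delta(\hat F)\bigwedge^nA(pa_j)$ by (5.3). It also kills $F^p\bigwedge^nA(pa_j)$.

Multiply the sum over $k$ by $f^i$, where $0\le i\le p-1$. The terms of order at most $i$ in $\varepsilon$ are divisible by $F^p$. For $i\le p-2$, the coefficient of $F^{p-1}(\varepsilon g)^{i+1}$ is
$$\frac1p\binom{p+i}{i+1}\equiv\frac1{i+1}\pmod p .$$
Apply this in (3.3) with $i=e$ and $i=e-1$. For $e=0$, the level $1$ formula follows directly from (3.3). ∎

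In the last two sections $K_0$ is the perfect closure of $\mathbb F_p(r_1,\dots,r_d)$, and $K$ is obtained from $K_0$ by adjoining the parameters of $\hat g$. Thus $K_0\subset K^p$. Put $\mathcal O:=K[\varepsilon]_{(\varepsilon)}$. The *limit* $\bar U$ of a subspace $U$ over $K(\varepsilon)$ is the reduction modulo $\varepsilon$ of its lattice of $\mathcal O$-integral vectors. It has the same dimension as $U$.

## 6. Smoothing the nodes

In this section we prove Theorem 1.2(c). Let $n=2$. By Part (b) we may assume
$$\{0<j<s:\ a_j<a_0\}=\{j_1,j_1+1,\dots,j_2\}\ne\emptyset .$$
Take $\hat f=\hat F+\varepsilon\hat g$, where $\hat g$ has independent indeterminate coefficients.

The nodes of $F=0$ are indexed by the set $\Omega$ of pairs $I=\{k<l\}$ in $\{1,\dots,d\}$. Set
$$\delta_I(u):=u(r_k,r_l),\qquad\tau_I:=g(r_k,r_l),\qquad\rho_I:=\big(P'(r_k)P'(r_l)\big)^{p-1}.$$
Lagrange interpolation gives three facts.

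- The $\delta_I$ form a basis of each $Z_j$.
- The restriction map $\operatorname{res}:Z_j\to H_j$ is surjective.
- The $\tau_I$ are $K_0$-linearly independent linear forms in the coefficients of $g$. So they are part of a $p$-basis of $K$.

For $y=\sum y_I\delta_I$ put $y^\flat:=\sum\rho_Iy_I^p\delta_I$. By (4.1),
$$y^{(p)}C(F^{p-1}g^k\,\cdot)=\tau^ky^\flat . \tag{6.1}$$
For a subspace $Y\subset Z_j$, let $Y^\flat\subset Z_{j+1}$ be the span of the $y^\flat$. It is defined over $K^p$ and has the same dimension as $Y$.

The group $\mathfrak S_d$ fixes $\hat f$, so it preserves each $U_j$ and $\bar U_j$. It permutes the $\delta_I$ transitively, up to sign. This supplies the symmetry required in each use of Lemma 4.1 below.

**Proposition 6.1.** *For $j_1-1\le j\le j_2$, the steps before step $j$ are regular, $\bar U_j^0=\bigwedge^2V_j^0$, and the image of $\bar U_j$ modulo $Z_j$ lies in $W_j$.*

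**Proof.** For $j<j_1$ we have $V_j^1=0$. The steps up to this point are regular at $\varepsilon=0$, as in Section 5, and $\bar U_j=\bigwedge^2V_j$. This gives the case $j=j_1-1$.

Assume the statement for some $j<j_2$. Write $e=e_j$ and $Y:=\bar U_j\cap Z_j$. Choose a basis of the lattice of $U_j$ in two groups. The reductions of the vectors $y_i$ form a basis of $Y$, and those of the vectors $x_i$ span a complement. Let $R$ be the span of the $\bar M_j\bar x_i^{(p)}$. By Lemma 5.2 and (6.1), the vectors
$$M_jx_i^{(p)},\qquad\varepsilon^{-e}M_jy_i^{(p)} \tag{6.2}$$
are integral. Their reductions span $R$ and $\tau^eY^\flat$ respectively. Since $\bar M_j$ has entries in $K_0$, the space $R$ is defined over $K^p$.

*Case I: $a_{j+1}<a_j$.* Here $e\ge1$ by (1.1). Lemma 5.1 shows that $R=\bar M_j(\bar U_j^{(p)})$ and that $\dim R=N-\dim Y$. We have $N<\binom d2=|\Omega|$. So Lemma 4.1, applied to $Y^\flat$ and $R\cap Z_{j+1}$, gives
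$$R\cap\tau^eY^\flat=0 .$$
Thus $\tilde U_{j+1}$ has dimension $N$, and its limit is $R\oplus\tau^eY^\flat$.

The map $\operatorname{pr}\circ\mu_j$ sends $V_j^{0(p)}$ onto $A(a_{j+1})^\vee$. This is Proposition 4.2 if $j=j_1-1$, and (4.4) otherwise. Hence $\operatorname{pr}R=H_{j+1}$. So the step is regular, and
$$\bar U^1_{j+1}=(R\cap G_{j+1})\oplus\tau^eY^\flat .$$
Modulo $Z_{j+1}$ this lies in $W^1_{j+1}$, by Lemma 5.1(b) and (5.2).

*Case II: $a_{j+1}>a_j$.* Here $e\le p-2$ and $V_j^0=A(a_j)^\vee$. Put $D:=\mu_j(V_j^{0(p)})$. By (4.4) we have $D\cap V^1_{j+1}=0$. Therefore
$$(D\wedge\tilde V_{j+1})\cap\textstyle\bigwedge^2V^1_{j+1}=0 .$$
The second space is the kernel of the bracket. So Lemma 5.1(b) shows that $\dim R=N-\dim Y$ and $R\cap Z_{j+1}=0$. Thus (6.2) is a basis of the lattice of $\tilde U_{j+1}$, and this space has dimension $N$.

Set $J:=\operatorname{pr}R=\operatorname{pr}\bar M_j(\bar U_j^{(p)})$. By (5.2), $R\cap G_{j+1}$ embeds in $W^1_{j+1}$. As $\dim\bigwedge^2V_{j+1}=N$, we have $\dim W^1_{j+1}\le N-h_{j+1}$. Hence
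$$\dim J+\dim Y\ge h_{j+1}.$$
Apply Lemma 4.1 with $k=e+1$ to $Y^\flat$ and $\operatorname{res}^{-1}J$. We obtain
$$J+\operatorname{res}(\tau^{e+1}Y^\flat)=H_{j+1}.$$

Change basis within the first group of (6.2), so that the projections of some of its vectors, called $x'_i$, reduce to a basis of $J$, while those of the others reduce to zero. By Lemma 5.2, the projections of the second group are
$$-\frac{\varepsilon}{e+1}\operatorname{res}(\tau^{e+1}\bar y_i^{\,\flat})+O(\varepsilon^2).$$
So we can choose vectors $y'_i$ from the second group such that the $\operatorname{pr}x'_i$ and the $\varepsilon^{-1}\operatorname{pr}y'_i$ form a basis of $H_{j+1}\otimes\mathcal O$. In particular the step is regular.

Each remaining basis vector projects into $\varepsilon H_{j+1}\otimes\mathcal O$. We can move it into $G_{j+1}$ by subtracting an $\mathcal O$-linear combination of the $\varepsilon x'_i$ and the $y'_i$. This changes its reduction only by an element of $Z_{j+1}$. The modified vectors form a basis of the lattice of $U^1_{j+1}$. Hence
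$$\bar U^1_{j+1}\subset(R\cap G_{j+1})+Z_{j+1},$$
which completes the induction. ∎

**Proof of Theorem 1.2(c).** It remains to treat steps $j_2,\dots,s-1$. Set $j=j_2$ and keep the notation $Y$, $x_i$, $y_i$, $J$. Now $a_{j+1}\ge a_0>a_j$, so $e\le p-2$.

Compose the semilinear maps $x\mapsto\operatorname{pr}\bar M_lx^{(p)}$ on level $0$, for $j<l<s$. Since $K_0$ is perfect, the composite has the form $x\mapsto(\Pi x)^{(p^{s-j-1})}$, where $\Pi:H_{j+1}\to H_s$ is linear and defined over $K_0$. By Proposition 4.2, $\Pi$ maps $\bigwedge^2V_{j+1}$ isomorphically onto $H_s$. Let $\Gamma:=\ker\Pi$. It is stable under $\mathfrak S_d$ and has codimension $N$.

The projection $\tilde V_{j+1}\to V_{j+1}$ is an isomorphism. So Lemma 5.1(b) shows that $J\subset\bigwedge^2V_{j+1}$ and $\dim J=N-\dim Y$. Thus $J\oplus\Gamma$ has codimension $\dim Y$. Lemma 4.1, applied to $Y^\flat$ and $\operatorname{res}^{-1}(J\oplus\Gamma)$, gives
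$$H_{j+1}=J\oplus\operatorname{res}(\tau^{e+1}Y^\flat)\oplus\Gamma .$$
The first two summands are spanned by the reductions of the $N$ vectors
$$\operatorname{pr}M_jx_i^{(p)},\qquad\varepsilon^{-e-1}\operatorname{pr}M_jy_i^{(p)} .$$
Hence step $j$ is regular and $\bar U_{j+1}$ is a complement of $\Gamma$. The composite of the remaining steps has rank $N$ in the limit, so these steps are regular too. Now apply Proposition 3.2. ∎

## 7. The case $s=2$

Finally we prove Theorem 1.2(d). By Parts (a) and (b) we may assume $n\ge2$ and $a_0>a_1$. Then $e_0\ge1$ and $e:=e_1\le p-2$. We take $\hat f=\hat F+\varepsilon\hat g$ with
$$\hat g:=\hat Q(z_1)\cdots\hat Q(z_n),\qquad\hat Q:=\prod_{i=1}^d(z-t_i),$$
so that $K=K_0(t_1,\dots,t_d)$.

Let $E:=\{v_1:v\in\tilde V_1\}$. By (3.4) this space has dimension $a_0-1$, and it contains $V_1^1$. Let $I\subset A(a_0)^\vee$ be the image of the map (4.4) for $j=1$. For $0\le k\le e+1$ define
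$$T_k:E^{(p)}\to A\big(a_0+(e+1-k)d\big)^\vee,\qquad T_kv:=v\,C(P^{p-1}Q^k\,\cdot).$$
Put $T:=T_{e+1}$.

**Lemma 7.1.** *The map $T$ is bijective, and $A(a_0)^\vee=I\oplus T(V_1^{1(p)})$.*

**Proof.** By (4.1),
$$T\delta_i^{(p)}=P'(r_i)^{p-1}Q(r_i)^{e+1}\delta_i ,$$
where $T$ is extended by the same formula. The $Q(r_i)$ form a $p$-basis of $K$. The $\delta_i$ span $A(a_0)^\vee$, and $\dim V_1^1=a_0-a_1$ is the codimension of $I$. So the second assertion follows from Lemma 4.1 with $\Omega=\{1,\dots,d\}$.

Let $\mathcal N_k:=\ker T_k$. Then $\mathcal N_k\subset\mathcal N_{k+1}$. The image of $A(pa_1+d)$ under $C(P^{p-1}\,\cdot)$ contains $P^{(p)}A(a_1)$, and by (4.1) it is all of $A(a_1+d)$. Hence $\mathcal N_0=0$.

Put $\partial_i:=\partial/\partial t_i$ and $Q_i:=\partial_iQ$. These derivations preserve $E^{(p)}$, which is defined over $K_0$. For $v\in\mathcal N_k$ with $k\ge1$, differentiation gives
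$$T_k(\partial_iv)+k\,(T_{k-1}v)(Q_i\,\cdot)=0. \tag{7.1}$$

Suppose $T$ is not bijective. Then the space of $u\in A(a_0)$ killed by its image is nonzero. This space is stable under permutations of the $t_i$, so for each $i$ it contains some $u$ with $u(t_i)\ne0$. If $v\in\mathcal N_{e+1}$, then $T_ev$ kills $QA(a_0)$. So $T_ev$ is a combination of the evaluations at the $t_i$. Evaluating (7.1) on the polynomials $u$ just found shows that all its coefficients vanish. Thus $\mathcal N_e=\mathcal N_{e+1}$.

Suppose now that $\mathcal N_k=\mathcal N_{k+1}$ with $1\le k\le e$, and let $v\in\mathcal N_k$. Equation (7.1) for $k+1$ gives $\partial_iv\in\mathcal N_{k+1}=\mathcal N_k$. Equation (7.1) for $k$ then gives $(T_{k-1}v)(Q_i\,\cdot)=0$. Also $(T_{k-1}v)(Q\,\cdot)=T_kv=0$. Since $Q$ and the $Q_i$ span the polynomials of degree at most $d$, we get $v\in\mathcal N_{k-1}$.

By descending induction $\mathcal N_{e+1}=\mathcal N_0=0$. This is a contradiction, since the source and target of $T$ have the same dimension. ∎

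**Proof of Theorem 1.2(d).** By Lemma 5.1 and (4.4), step $0$ is regular at $\varepsilon=0$. Moreover
$$\bar U_1=H_1\oplus\big(V_1^1\wedge\textstyle\bigwedge^{n-1}E\big).$$
The image of $\bar U_1$ modulo $Z_1$ is $W_1$, and
$$Y:=\bar U_1\cap Z_1=\textstyle\bigwedge^2V_1^1\wedge\bigwedge^{n-2}E .$$

Consider step $1$. Lemma 5.1(b) gives
$$\operatorname{pr}\bar M_1(\bar U_1^{(p)})=\textstyle\bigwedge^{n-1}I\wedge A(a_0)^\vee . \tag{7.2}$$
On $\bigwedge^nE^{(p)}$, composition with $C(F^{p-1}g^{e+1}\,\cdot)$ is the map $\bigwedge^nT$. So by Lemmas 5.2 and 7.1, the limit of $\operatorname{pr}\tilde U_2$ contains both (7.2) and
$$(\textstyle\bigwedge^nT)(Y^{(p)})=\bigwedge^2T(V_1^{1(p)})\wedge\bigwedge^{n-2}A(a_0)^\vee . \tag{7.3}$$
Take a basis of $A(a_0)^\vee$ adapted to the decomposition in Lemma 7.1. Then (7.2) is spanned by the products with at most one factor outside $I$, and (7.3) by those with at least two. Together they span $H_2$, which has dimension $N$. So step $1$ is regular, and Proposition 3.2 completes the proof. ∎
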